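\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Infinite homotopy stable class with fixed quadratic 2-type]{Infinite homotopy stable class for closed smooth 4-manifolds with fixed quadratic 2-type}
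\author{Claude}
\date{Autonomous unpublished manuscript}

\def\subjclassname{\textup{2020} Mathematics Subject Classification}
\subjclass{Primary 57K40, 57R65; Secondary 20F67.}

\begin{abstract}
We construct infinitely many closed, oriented, smooth 4-manifolds that have isomorphic quadratic 2-types and become diffeomorphic after one connected sum with $S^2\times S^2$, yet are pairwise not homotopy equivalent. For every odd $q\geq 3$, we also construct an infinite family of stably diffeomorphic, homotopically distinct, closed smooth 4-manifolds with word hyperbolic fundamental group and equivariant intersection form the rank one form $(2q)$.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this article are compact, connected and oriented, and are smooth unless we say otherwise. Two 4-manifolds are \emph{stably diffeomorphic}, or \emph{stably homeomorphic}, if they become diffeomorphic, or homeomorphic, once the same number of $S^2\times S^2$ summands is added to each. Write $\cong_{\st}$ for the second relation and $\lambda_M$ for the equivariant intersection form of $M$. For closed $M$, the set
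\[
\mathcal{S}^{\st}_{h,\lambda}(M):=\{N \text{ topological}\mid N\cong_{\st}M,\ \lambda_N\cong\lambda_M\}/\text{homotopy equivalence}
\]
measures how far the stable class and the intersection form are from determining the homotopy type. Conway, Crowley and Powell~\cite{CCP} proved that the analogous set for manifolds with boundary can be infinite. Their examples have fundamental group $\Z$ and intersection form
\[
\lambda_{2q}\colon (x,y)\mapsto 2q\,x\ol{y}
\]
on a free module of rank one, where $q$ is an odd prime. They are constructed in the topological category, and they are distinguished only up to homotopy equivalence of pairs.

For closed 4-manifolds, the first stably diffeomorphic pairs that are not homotopy equivalent are due to Kreck and Schafer~\cite{KS}. Hambleton and Nicholson obtained arbitrarily large finite families, as well as pairs with isometric equivariant intersection forms~\cite[Theorems C and 1.6]{HN}. Recently Hofmann and Nicholson~\cite[Theorem A]{HoN} found an infinite family, answering a question from~\cite{KPR}. Its members have pairwise non-isomorphic second homotopy modules, so no two of them have the same intersection form. To our knowledge, no closed 4-manifold was known for which $\mathcal{S}^{\st}_{h,\lambda}(M)$ is infinite. Our first result is the closed and smooth counterpart of~\cite[Theorem 1.1]{CCP}.

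\begin{theorem}\label{thm:RankOne}
For every odd integer $q\geq 3$, there are a torsion-free word hyperbolic group $\pi$ and closed smooth $4$-manifolds $\{M_i\}_{i=1}^\infty$ with fundamental group $\pi$ such that:
\begin{enumerate}
\item $M_i\#(S^2\times S^2)$ and $M_j\#(S^2\times S^2)$ are diffeomorphic for all $i,j$;
\item each $\pi_2(M_i)$ is a free $\Z\pi$-module of rank one, and $\lambda_{M_i}\cong\lambda_{2q}$;
\item the $M_i$ are pairwise not homotopy equivalent.
\end{enumerate}
In particular, $|\mathcal{S}^{\st}_{h,\lambda}(M_1)|=\infty$.
\end{theorem}

These manifolds are told apart by their $k$-invariants $k_M\in H^3(\pi_1(M);\pi_2(M))$. One therefore asks what happens if the $k$-invariant is fixed too, that is, if we fix the whole \emph{quadratic $2$-type}
\[
[\pi_1(M),\pi_2(M),k_M,\lambda_M]
\]
of Hambleton and Kreck~\cite{HK}. For many fundamental groups this determines the homotopy type; see~\cite{HK,HKPR}. Our main result is that in general it leaves infinitely many possibilities, even within one stable diffeomorphism class.

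\begin{theorem}\label{thm:Main}
There are a torsion-free group $\pi$ and closed smooth $4$-manifolds $\{M_i\}_{i=1}^\infty$ with fundamental group $\pi$ such that:
\begin{enumerate}
\item $M_i\#(S^2\times S^2)$ and $M_j\#(S^2\times S^2)$ are diffeomorphic for all $i,j$;
\item the $M_i$ have isomorphic quadratic $2$-types;
\item the $M_i$ are pairwise not homotopy equivalent.
\end{enumerate}
The diffeomorphisms in \textup{(1)} can be chosen to preserve orientations, and both they and the isomorphisms in \textup{(2)} can be chosen to induce the identity on $\pi$. In particular, the $M_i$ all determine the same class in $H_4(\pi;\Z)$.
\end{theorem}

\begin{remark}
Homotopically distinct 4-manifolds with the same quadratic 2-type were known in the nonorientable setting~\cite{KKR}, and among products of lens spaces with $S^1$; see~\cite{Pav}. The latter are distinguished by their classes in $H_4(\pi;\Z)$, so they are not stably homeomorphic. We are not aware of an earlier pair of closed oriented 4-manifolds satisfying (1)--(3) of Theorem~\ref{thm:Main}. In dimensions $4k\geq 8$, infinite families of stably diffeomorphic closed manifolds with isometric intersection forms and distinct homotopy types were constructed in~\cite{CCPS}.
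\end{remark}

\begin{remark}
Our fundamental groups are much larger than that of~\cite{CCP}, and some change of group is unavoidable. For closed $M$, the set $\mathcal{S}^{\st}_{h,\lambda}(M)$ is a singleton when $\pi_1(M)\cong\Z$~\cite{FQ}, and is finite when $\pi_1(M)$ is finite~\cite{HK}. We do not address whether the particular manifolds of~\cite{CCP} are smoothable.
\end{remark}

We now outline the proofs. The first step places a 4-manifold with boundary inside a closed one, in a way that creates no new second homotopy and makes the fundamental group rigid.

\begin{proposition}\label{prop:Cap}
Let $W$ be a $4$-manifold with nonempty connected boundary $Y$. Suppose that $G:=\pi_1(W)$ is trivial or is the Klein bottle group, and that $\pi_1(Y)\to G$ is onto. Then $W$ embeds in a closed $4$-manifold $M$, with fundamental group $\pi$, such that:
\begin{enumerate}
\item $G\to\pi$ is injective, and $(\pi_2(M),\lambda_M)=\Z\pi\otimes_{\Z G}(\pi_2(W),\lambda_W)$;
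\item $\pi$ is infinite and has a finite $4$-dimensional classifying space, and it is word hyperbolic if $G$ is trivial;
\item $\Out(\pi)$ is finite.
\end{enumerate}
\end{proposition}

The proof uses relative strict hyperbolisation~\cite{CD,DJW}, and adapts arguments of Belegradek~\cite{Bel}. A related construction, based on right-angled Coxeter groups, was used by Pamuk~\cite{Pam} to find closed 4-manifolds with free $\pi_2$ and nonzero $k$-invariant.

Item (3) allows us to work with fixed identifications of the fundamental groups with $\pi$. We call a homotopy equivalence \emph{polarised} if it induces the identity on $\pi$.

\begin{proposition}\label{prop:RankOne}
For every odd $q\geq3$, there are a word hyperbolic group $\pi$ as in Proposition~\ref{prop:Cap} and closed $4$-manifolds $\{M_\gamma\}_{\gamma\in\pi}$ satisfying \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:RankOne}, no two of which are polarised homotopy equivalent.
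\end{proposition}

The algebra here comes from~\cite{CCP}, which in turn builds on work of Boyer~\cite{Boy}: the cokernel of $\lambda_{2q}$ splits into a $2$-primary and a $q$-primary part, and one can be translated against the other. We realise this translation smoothly, by changing the arc along which two embedded spheres are tubed together.

\begin{proposition}\label{prop:Main}
There are a group $\pi$ as in Proposition~\ref{prop:Cap} and closed $4$-manifolds $\{M_n\}_{n\geq1}$ satisfying \textup{(1)}, \textup{(2)} and the final assertions of Theorem~\ref{thm:Main}, no two of which are polarised homotopy equivalent.
\end{proposition}

For this we build a manifold $M$ whose intersection form, modulo its radical, is the form $x\ol y$ on the left ideal $J=(2,t-1)\subseteq\Z\pi$, where $t\in\pi$ has infinitely many square roots. We obtain $M_n$ by regluing the neighbourhood of a torus in $M$. This preserves the quadratic 2-type, but it changes the diagonal image of the fundamental class by an element of $J\otimes_\pi J$ that the intersection form does not see. Each square root of $t$ gives a $\Z/2$-valued invariant of this element.

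\begin{proof}[Proof of Theorems~\ref{thm:RankOne} and~\ref{thm:Main}]
Take the family from Proposition~\ref{prop:RankOne} or Proposition~\ref{prop:Main}. Suppose that more than $|\Out(\pi)|$ of its members are homotopy equivalent to one manifold $X$, and fix an isomorphism $\pi_1(X)\cong\pi$. Two of the homotopy equivalences, say $f$ and $f'$, induce the same outer automorphism of $\pi$. Then $f^{-1}\circ f'$ is homotopic to a polarised homotopy equivalence, which is a contradiction. So the family contains infinitely many homotopy types, and we choose one member of each.
\end{proof}

\subsection*{Organisation}
Section~\ref{sec:Prelim} collects facts about $k$-invariants and surgery. Proposition~\ref{prop:Cap} is proved in Section~\ref{sec:Cap}, and Proposition~\ref{prop:RankOne} in Section~\ref{sec:RankOne}. The remaining sections prove Proposition~\ref{prop:Main}: we construct the $M_n$ in Section~\ref{sec:Twist}, compare their quadratic 2-types in Section~\ref{sec:TwoType}, and distinguish them in Section~\ref{sec:Secondary}.

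\subsection*{Conventions}
We write $\Lambda:=\Z\pi$, with involution $\ol\gamma=\gamma^{-1}$ for $\gamma\in\pi$ and augmentation $\varepsilon$. Modules are left modules, and $\lambda(rx,sy)=r\lambda(x,y)\ol s$. For modules $A$ and $B$, we write $A\otimes_\pi B$ for the coinvariants of the diagonal action on $A\otimes_\Z B$, so that $x\otimes ry=\ol rx\otimes y$. The involution $x\otimes y\mapsto y\otimes x$ is denoted $\tau$, and $\nu$ denotes a closed tubular neighbourhood.

\section{Intersection forms, $k$-invariants and surgery}\label{sec:Prelim}

We record three standard facts.

\begin{lemma}\label{lem:k}
Let $X$ be a closed $4$-manifold with fundamental group $\pi$. A homomorphism $f\colon\pi_2(X)\to\Lambda$ satisfies $f_*k_X=0$ if and only if $f=\lambda_X(-,x)$ for some $x\in\pi_2(X)$.
\end{lemma}

\begin{proof}
The spectral sequence of the universal cover gives an exact sequence
\[
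H^2(X;\Lambda)\to\operatorname{Hom}_\Lambda(\pi_2(X),\Lambda)\to H^3(\pi;\Lambda),
\]
whose second map is $f\mapsto\pm f_*k_X$. Poincar\'e duality identifies the first map with the adjoint of $\lambda_X$.
\end{proof}

\begin{lemma}\label{lem:Unit}
If $u\in\Lambda$ satisfies $u\ol u=1$, then $u\in\pm\pi$. The equation $u\ol u=-1$ has no solution.
\end{lemma}

\begin{proof}
The coefficient of the identity in $u\ol u$ is the sum of the squares of the coefficients of $u$.
\end{proof}

\begin{lemma}\label{lem:Surgery}
Let $S$ be an embedded sphere with trivial normal bundle in the interior of a $4$-manifold $N$, and suppose that some immersed sphere meets $S$ transversely in exactly one point. Let $N_S$ be the result of surgery on $S$. Then $N\cong N_S\#Z$ relative to the boundary, where $Z$ is an $S^2$-bundle over $S^2$ having $S$ as a fibre. Consequently:
\begin{enumerate}
\item there is an orthogonal splitting $\pi_2(N)=\pi_2(N_S)\oplus H$, where $H$ is nonsingular and free of rank two, and $S^\perp=\pi_2(N_S)\oplus\Lambda S$;
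\item the inclusion of $\pi_2(N_S)$ and the projection onto it both preserve $k$-invariants;
\item if $\varepsilon\lambda_N(x,x)$ is even for all $x\in\pi_2(N)$, then $Z=S^2\times S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The immersed sphere shows that the meridian of $S$ is null-homotopic in $N\sm S$. So $N$ is obtained from $N_S$ by surgery on a null-homotopic circle, which can be isotoped into a ball. This gives the decomposition, and (1) and (3) follow. For (2), apply naturality to the inclusion of the punctured manifold $N_S$ into $N$, and to the collapse map $N\to N_S$.
\end{proof}

\section{Closing up a 4-manifold with boundary}\label{sec:Cap}

In this section we prove Proposition~\ref{prop:Cap}. We rely on two results from the literature. The first is relative strict hyperbolisation~\cite{CD,DJW}, in the form given in~\cite[Sections 2 and 4]{Bel}.

\begin{theorem}\label{thm:Hyperbolisation}
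Let $W$ be a PL $4$-manifold with nonempty connected boundary $Y$. There are a compact, connected, orientable PL $4$-manifold $V$ with $\partial V=Y$, and a map $V\to W$ extending $\id_Y$, such that $X:=V\cup\operatorname{cone}(Y)$ is a finite piecewise hyperbolic locally $\CAT(-1)$ complex. The cone point is a vertex of $X$, and its link is a subdivision of $Y$.
\end{theorem}

A group is \emph{slender} if all of its subgroups are finitely generated. The second result is due to Paulin and Bestvina--Feighn for hyperbolic groups~\cite{Pau,BF}, and to Belegradek and Szczepa\'nski in general~\cite[Corollary 4.1]{BSz}.

\begin{theorem}\label{thm:Out}
Let $\pi$ be a group that is not slender, and is either word hyperbolic or hyperbolic relative to slender subgroups. If $\Out(\pi)$ is infinite, then $\pi$ splits nontrivially over a slender subgroup.
\end{theorem}

\begin{construction}\label{cons:Cap}
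Given $W$ as in Proposition~\ref{prop:Cap}, take $V$ as in Theorem~\ref{thm:Hyperbolisation} and set $M:=W\cup_YV$. This is a closed orientable PL 4-manifold, so the smooth structure and orientation of $W$ extend to it. As $M$ retracts onto $W$, the group $G$ injects into $\pi:=\pi_1(M)$. As $\pi_1(Y)\to G$ is onto, so is $\pi_1(V)\to\pi$.

Hence the universal cover $\wt M$ consists of a connected cover $\wt V$ of $V$, together with copies of the universal cover $\wt W$ indexed by $\pi/G$. Each copy is attached along its boundary $\wt Y$, which is connected. Let $\wh X$ be obtained from $\wt M$ by replacing every copy of $\wt W$ with the cone on $\wt Y$. It is simply connected by the van Kampen theorem. It is also a branched cover of $X$, from which we lift the piecewise hyperbolic structure and a triangulation by geodesic simplices.
\end{construction}

\begin{lemma}\label{lem:CAT}
The space $\wh X$ is $\CAT(-1)$. If $G$ is trivial then $\pi$ is word hyperbolic, and otherwise $\pi$ is hyperbolic relative to $G$.
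\end{lemma}

\begin{proof}
The complex $\wh X$ has finitely many isometry types of simplices, and each vertex link covers a vertex link of $X$. A connected cover of a $\CAT(1)$ link is locally $\CAT(1)$. Any closed local geodesic in it projects to one in the link, so is at least as long as a great circle. The cover is therefore $\CAT(1)$, and the link condition shows that $\wh X$ is $\CAT(-1)$; see~\cite[Chapter II.5]{BH}. If $G$ is trivial, then $\wh X$ is the universal cover of $X$, and $\pi$ is word hyperbolic.

Otherwise we use Bowditch's definition of relative hyperbolicity~\cite[Definition 2]{Bow}, applied to the 1-skeleton of $\wh X$. This graph is quasi-isometric to $\wh X$~\cite[Proposition I.7.45]{BH}, so it is hyperbolic. There are finitely many orbits of edges, the edge stabilisers are finite, and the nontrivial vertex stabilisers are the conjugates of $G$. It remains to check that the graph is fine: an edge $e$ must lie in only finitely many circuits of each length $r$.

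Coning off such a circuit along geodesics gives a null-homotopy whose Lipschitz constant is bounded in terms of $r$. The cover of $\wh X$ by open vertex stars has a positive Lebesgue number, since there are finitely many types of simplices. By simplicial approximation, the circuit thus bounds a mod $2$ chain whose number of triangles is bounded in terms of $r$. Keep only those triangles of the chain that can be reached from $e$ through a sequence of triangles of the chain, consecutive ones sharing an edge. The boundary of the resulting chain is a cycle that contains $e$ and is contained in the circuit, so it is the whole circuit. Every edge of $\wh X$ lies in finitely many triangles, so there are only finitely many such chains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cap}]
Since $\wh X$ is contractible, $H_i(\wt V,\partial\wt V)=0$ for $i\geq2$. By excision, $H_2(\wt M)$ is the direct sum of the groups $H_2(\wt W)$ over all the copies of $\wt W$. These copies are disjoint, so (1) follows.

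Let $BG$ be a point or a Klein bottle, and glue to $V$ the mapping cylinder of the classifying map $Y\to BG$. The resulting finite 4-complex has fundamental group $\pi$, and the same excision argument shows that its universal cover is acyclic. So it is a classifying space, and $\pi$ is torsion-free. As $\dim BG\leq2$, every subgroup $\Gamma\leq\pi$ satisfies
\begin{equation}\label{eq:H4}
H_4(\Gamma)\cong H_4(\wt V/\Gamma,\partial\wt V/\Gamma)\cong
\begin{cases}\Z&\text{if }[\pi:\Gamma]<\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular $\pi$ is infinite. Together with Lemma~\ref{lem:CAT}, this proves (2).

A slender subgroup $C\leq\pi$ contains no nonabelian free group. By the Tits alternative for relatively hyperbolic groups~\cite{Tuk}, it is virtually cyclic or conjugate into $G$. Since $C$ is torsion-free, $H_3(C)=H_4(C)=0$. In particular $\pi$ is not slender. If $\pi$ split nontrivially over $C$, the vertex groups would have infinite index, and the Mayer--Vietoris sequence and~\eqref{eq:H4} would give $H_4(\pi)=0$. This contradicts~\eqref{eq:H4}. The Klein bottle group is slender, so (3) follows from Theorem~\ref{thm:Out}.
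\end{proof}

\section{Rank one intersection forms}\label{sec:RankOne}

We prove Proposition~\ref{prop:RankOne}. Given an odd integer $q\geq3$, choose an even integer $m$ such that $d:=2m-1$ equals $\pm q$.

\begin{construction}
Let $W$ be the boundary connected sum of the $D^2$-bundle over $S^2$ with Euler number $-2$ and the plumbing of two such bundles with Euler numbers $2$ and $m$. Denote the three zero sections by $e$, $a$ and $b$. Proposition~\ref{prop:Cap} gives a closed 4-manifold $N\supseteq W$ with word hyperbolic fundamental group $\pi$, for which
\[
\pi_2(N)=\Lambda e\oplus\Lambda a\oplus\Lambda b,\qquad
\lambda_N=\begin{pmatrix}-2&0&0\\0&2&1\\0&1&m\end{pmatrix}.
\]
Given $\gamma\in\pi$, tube $a$ to $e$ along an arc whose interior avoids the three spheres, so as to obtain an embedded sphere $S_\gamma$ representing $a+\gamma e$. It has trivial normal bundle and meets $b$ transversely in one point. Let $M_\gamma$ be the result of surgery on $S_\gamma$.
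\end{construction}

\begin{proof}[Proof of Proposition~\ref{prop:RankOne}]
A regular neighbourhood of $S_\gamma\cup b$ is a punctured $S^2\times S^2$, because $m$ is even. So $M_\gamma\#(S^2\times S^2)\cong N$, and $\pi_2(M_\gamma)$ is the orthogonal complement of $S_\gamma$ and $b$. The element
\[
z_\gamma:=2b-2ma-d\gamma e
\]
lies in this complement, and $S_\gamma,b,z_\gamma$ is a basis of $\pi_2(N)$. Hence $\pi_2(M_\gamma)=\Lambda z_\gamma$, and we compute $\lambda(z_\gamma,z_\gamma)=2d$. If $d<0$, reversing all orientations at the end of the proof turns this form into $\lambda_{2q}$.

Let $p_\gamma\colon\pi_2(N)\to\Lambda$ be the $z_\gamma$-coordinate in this basis, so that
\[
p_\gamma(e)=\gamma^{-1},\qquad p_\gamma(a)=-1,\qquad p_\gamma(b)=0.
\]
The collapse map shows that $k_{M_\gamma}=(p_\gamma)_*k_N$. A polarised homotopy equivalence $M_\gamma\to M_{\gamma'}$ sends $z_\gamma$ to $uz_{\gamma'}$, where $u\ol u=\pm1$, so $u\in\pm\pi$ by Lemma~\ref{lem:Unit}. It preserves $k$-invariants, so Lemma~\ref{lem:k} provides $x_0\in\pi_2(N)$ with
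\[
p_\gamma(x)u-p_{\gamma'}(x)=\lambda_N(x,x_0)\qquad\text{for all }x\in\pi_2(N).
\]
For $x=ma-b$, the right hand side lies in $d\Lambda$, and we find $m(1-u)\in q\Lambda$. Since $m$ is coprime to $q\geq3$, this forces $u=1$. For $x=e$, the right hand side lies in $2\Lambda$, so $\gamma^{-1}-(\gamma')^{-1}\in2\Lambda$. Therefore $\gamma=\gamma'$.
\end{proof}

\section{Twisting along tori}\label{sec:Twist}

In Section~\ref{sub:Base} we construct the manifold $M$ underlying Proposition~\ref{prop:Main}, and in Section~\ref{sub:Tori} we find a sequence of tori in it. In Section~\ref{sub:Twins} we reglue these tori to obtain the $M_n$.

From now on
\[
G:=\langle g,h\mid ghg^{-1}=h^{-1}\rangle,\qquad t:=g^2,\qquad K:=\langle t\rangle,\qquad g_j:=gh^j\quad(j\in\Z).
\]
The subgroup $K$ is central, $G/K$ is infinite dihedral, and $g_j^2=t$ for all $j$. Set $\beta:=t-1$, and let $J_G$ be the kernel of $\Z G\to\F_2[G/K]$. This ideal is generated by $2$ and $\beta$.

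\subsection{The manifold $M$}\label{sub:Base}

\begin{construction}
Let $E$ be the orientable $I$-bundle over the Klein bottle, so that $\pi_1(E)=G$. It has a circle action whose orbit space is a disc, with two exceptional orbits of multiplicity two and with regular orbits representing $t$. Put $W_0:=E\times I$, and let $F_0\subseteq W_0$ be the product of an interior regular orbit with $I$. Form the connected sum of pairs
\[
(W_1,F):=(W_0,F_0)\#(\CP^2,\RP^2),
\]
where $\RP^2\subseteq\CP^2$ is the real locus. Let $W\subseteq W_1$ be the exterior of $F$.
\end{construction}

The manifold $W_0$ is aspherical and has nonempty boundary. So $\pi_2(W_1)$ is the free $\Z G$-module on the class $D$ of $\CP^1$, and $\lambda(D,D)=1$. We identify $\pi_2(W_1)$ with $\Z G$ using $D$.

\begin{lemma}\label{lem:W}
The inclusion induces an isomorphism $\pi_1(W)\cong G$, and the image of $\pi_2(W)\to\pi_2(W_1)$ is $J_G$. The boundary $\partial W$ is connected, and $\pi_1(\partial W)\to G$ is onto.
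\end{lemma}

\begin{proof}
The complement $\CP^2\sm\RP^2$ deformation retracts onto a conic, so it is simply connected. Hence the meridian of the connected surface $F$ is null-homotopic in $W$, and $\pi_1(W)\cong G$.

The components of the preimage $\wt F\subseteq\wt W_1$ are indexed by $G/K$. Each is nonorientable, and so has nonorientable normal bundle. By the Thom isomorphism $H_2(\wt W_1,\wt W)\cong\F_2[G/K]$, and the map to this group from $H_2(\wt W_1)$ records the mod 2 intersection numbers with the components. Since $\CP^1\cdot\RP^2$ is odd, this map is the projection $\Z G\to\F_2[G/K]$. The exact sequence of the pair gives the second assertion.

Finally, $\partial W$ is obtained from the double of $E$ by removing two solid tori and attaching a circle bundle over $F$. It is connected and contains the exterior of an orbit in $E\times\{0\}$, whose fundamental group surjects onto $G$.
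\end{proof}

Let $M\supseteq W$ be given by Proposition~\ref{prop:Cap}, and put $\pi:=\pi_1(M)$ and $A:=\pi_2(M)$. Inducing up the map of Lemma~\ref{lem:W} gives a surjection
\begin{equation}\label{eq:rho}
\rho\colon A\twoheadrightarrow J:=2\Lambda+\Lambda\beta\qquad\text{with}\qquad\lambda_M(x,y)=\rho(x)\ol{\rho(y)}.
\end{equation}

\subsection{The tori}\label{sub:Tori}

For $n\geq1$ put
\[
w_n:=1+(1+g)(h^n+h^{-n})\in\Z G.
\]
This is a sum of five group elements, which lie in distinct cosets of $K$.

\begin{construction}\label{cons:Torus}
The orbit space $Q$ of $W_0$ is a 3-ball containing two singular arcs, and $F_0$ is the preimage of a third arc $\ell$. We take $\nu F_0$ to be the preimage of $\nu\ell$, and we assume that the connected sum with $\CP^2$ is performed over a small ball $Q'$ centred on $\ell$. Dividing $\wt W_0$ by the lifted action of $\mathbb R$ gives a regular branched cover $\wt Q\to Q$ with group $G/K$. The lifts of $\ell$ are indexed by $G/K$.

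Choose five disjoint, slightly enlarged meridian discs of $\nu\ell$ away from $Q'$. Join the first to the other four by disjoint bands that avoid $\nu\ell$, $Q'$ and the singular arcs. This produces an embedded disc $\Omega\subseteq\Int Q$. The complement in $\wt Q$ of the preimages of the avoided sets is connected. So we can choose the bands such that a lift of $\Omega$ meets exactly the five lifts of $\ell$ indexed by the terms of $w_n$, once each.

The preimage of $\Omega$ is a solid torus $S^1\times\Omega\subseteq W_1$, and its boundary $T$ is a torus in the interior of $W$ with trivial normal bundle. Let $\zeta\subseteq\partial\nu T$ be the boundary of the disc $\Omega':=(\{1\}\times\Omega)\sm\Int\nu T$.
\end{construction}

The disc $\Omega'$ meets $F$ in five points. The meridian of $F$ can be moved along $\partial\nu F$ into the $\CP^2$ summand and contracted there, all away from $\nu T$. Therefore
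\begin{equation}\label{eq:zeta}
\zeta\text{ is null-homotopic in }W\sm\Int\nu T.
\end{equation}

\subsection{The manifolds $M_n$}\label{sub:Twins}

We describe the regluing of $\nu T$ using a Montesinos twin~\cite{Mon}. This is a form of the relation between torus surgery and stabilisation studied by Baykur and Sunukjian~\cite{BaS}.

Inside $S^4=(S^2\times D^2)\cup(D^3\times S^1)$, let
\[
U:=(S^2\times D^2)\cup(I\times D^2\times S^1),
\]
where $I\times D^2\subseteq D^3$ is a neighbourhood of the diameter joining the two poles of $S^2$. This is a regular neighbourhood of the two spheres
\[
R:=S^2\times\{0\}\qquad\text{and}\qquad S:=(\{\text{poles}\}\times D^2)\cup(I\times\{0\}\times S^1).
\]
They have trivial normal bundles, and they meet at the poles with opposite signs. Also $\pi_1(U)\cong\Z$.

Surgery on $R$ turns $U$ into $U_R=(D^3\cup I\times D^2)\times S^1\cong T^2\times D^2$. The group $H_1(\partial U)\cong\Z^3$ has a basis $l,m_R,m_S$, where $l$ generates $\pi_1(U)$, the classes $m_R$ and $m_S$ are the meridians of $R$ and $S$, and $m_S$ bounds the $D^2$ factor of $U_R$.

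The product of the northern polar cap with $D^2$ is a copy of $D^2\times D^2$. Its diagonal is a disc $\Omega''\subseteq U$ that meets each of $R$ and $S$ transversely, at the north pole only. For suitable orientations of the meridians, $\partial\Omega''\subseteq\partial U$ is a linear curve in the class $m_R+m_S$.

We take the north pole as basepoint and fix signs as follows. Orient $R$ and $S$ so that $\Omega''$ meets them with the same sign. Choose the generator $l$ so that $\lambda(S,R)=\pm(l-1)$. Orient $U$ so that this sign is positive. Lastly, orient $\Omega''$ so that it meets both spheres positively.

\begin{construction}\label{cons:Mn}
Since $l,m_R+m_S,m_S$ is a basis of $H_1(\partial U)$, there is a diffeomorphism $U_R\cong\nu T$ taking $l$ to a pushoff of a circle orbit, and taking $\partial\Omega''$ to $\zeta$. By reflecting the normal disc if necessary, we make it orientation-preserving. For any 4-manifold $B$ containing $\nu T$, write
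\[
B^U:=(B\sm\Int\nu T)\cup U.
\]
Surgery on $R\subseteq B^U$ recovers $B$. Set $N:=M^U$, and let $M_n$ be the result of surgery on $S\subseteq N$.
\end{construction}

We fix $n$ until Section~\ref{sub:Conclusion}. By~\eqref{eq:zeta}, the disc $\Omega''$ closes up to an immersed sphere in $W^U$ that meets each of $R$ and $S$ once. Lemma~\ref{lem:Surgery} therefore applies to both spheres. It identifies $\pi_1(N)$ and $\pi_1(M_n)$ with $\pi$.

Applied to $R\subseteq W^U$, the lemma gives $W^U\cong W\#Z$, and hence compatible decompositions $N\cong M\#Z$ and $W_1^U\cong W_1\#Z$. We obtain orthogonal splittings
\[
L:=\pi_2(N)=A\oplus H\qquad\text{and}\qquad\wh L:=\Lambda\otimes_{\Z G}\pi_2(W_1^U)=\Lambda D\oplus H,
\]
with $R\in H$. The map $\rho\oplus\id\colon L\to\wh L$ preserves the forms, and we use it to pair elements of $L$ with elements of $\wh L$. We extend $\rho$ to $L$ by setting $\rho(H)=0$.

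\begin{lemma}\label{lem:Phi}
There is an element $\Phi=wD+p\in\wh L$, with $w\in w_n+J_G$ and $p\in H$, such that
\[
S-R=\beta\Phi\text{ in }\wh L,\qquad\lambda(\Phi,R)=1,\qquad\lambda(\Phi,\Phi)=1.
\]
\end{lemma}

\begin{proof}
Let $B\cong S^1\times D^3$ be a neighbourhood of $S^1\times\Omega$ in $W_1$ that contains $\nu T$. The sphere $\Phi_0:=\Omega'\cup\Omega''\subseteq B^U$ satisfies $\lambda(R,\Phi_0)=\lambda(S,\Phi_0)=1$. By Lemma~\ref{lem:Surgery}, $\pi_2(B^U)$ is free of rank two over $\Z K$. The elements $R$ and $\Phi_0$ have an invertible Gram matrix, so they form a basis.

Write $S=\alpha R+\alpha'\Phi_0$. Pairing with $R$ gives $\alpha'=\beta$, and pairing with $\Phi_0$ then gives $\alpha=1-\beta\lambda(\Phi_0,\Phi_0)$. Thus $S-R=\beta\Phi$, where $\Phi:=\Phi_0-\lambda(\Phi_0,\Phi_0)R$, and $\lambda(\Phi,R)=1$. Using $\beta+\ol\beta=-\beta\ol\beta$, we find
\[
0=\lambda(S,S)=\beta\ol\beta\,(\lambda(\Phi,\Phi)-1)\in\Z K.
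\]
Hence $\lambda(\Phi,\Phi)=1$.

Now map into $\pi_2(W_1^U)$, using the lift of $\Omega$ from Construction~\ref{cons:Torus}, and write $\Phi=wD+p$ with $w\in\Z G$. The summand $H$ is represented by spheres that miss $F$. So the image of $w$ in $\F_2[G/K]$ records the mod 2 intersection numbers of $\Phi_0$ with the components of $\wt F$. By the choice of $\Omega$, this image agrees with that of $w_n$.
\end{proof}

\begin{lemma}\label{lem:Stable}
There are orientation-preserving diffeomorphisms
\[
M\#(S^2\times S^2)\cong N\cong M_n\#(S^2\times S^2)
\]
that induce the identity on $\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Surgery}, it is enough to see that $\varepsilon\lambda$ is even on $L$. It is even on $A$ by~\eqref{eq:rho}, since $\varepsilon(J)=2\Z$. The elements $R$ and $p$ form a basis of $H$, because $\lambda(R,R)=0$ and $\lambda(p,R)=1$. Finally, $\lambda(p,p)=1-w\ol w$ has even augmentation, as $\varepsilon(w)$ is odd.
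\end{proof}

The construction depends on $n$ through the following element.

\begin{lemma}\label{lem:mu}
The element $\mu:=\ol ww-1$ lies in $J_G$. The sum of its coefficients over the coset $g_jK$ is congruent to $2$ modulo $4$ if $|j|\in\{n,2n\}$, and is divisible by $4$ otherwise.
\end{lemma}

\begin{proof}
We work in $\Z[G/K]$, where $g^2=1$, the element $s:=h^n+h^{-n}$ is central, and $w=w_n+2x$ for some $x$. There $\ol{w_n}=w_n=1+(1+g)s$, so
\[
\mu=2(1+g)(s+s^2)+2(\ol xw_n+\ol{w_n}x)+4\ol xx.
\]
This is divisible by $2$, so $\mu\in J_G$. The element $\ol xw_n+\ol{w_n}x$ is of the form $r+\ol r$, so its coefficient at the involution $g_jK$ is even. The lemma now follows from $s+s^2=2+h^n+h^{-n}+h^{2n}+h^{-2n}$.
\end{proof}

\section{The quadratic 2-type}\label{sec:TwoType}

We compare $M_n$ with $M$ by means of an isometry of $L$ that takes $S$ to $R$. For $y=\sum_i x_i\otimes z_i\in L\otimes_\pi L$, define
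\[
f_y\colon L\to L;\qquad x\mapsto\sum_i\lambda(x,x_i)z_i.
\]
The displayed formula in the next lemma will be needed in Section~\ref{sec:Secondary}.

\begin{lemma}\label{lem:psi}
There is an element $y\in L\otimes_\pi L$ such that $\psi:=\id+f_y$ is an isometry of $L$ with $\psi(S)=R$, and such that
\begin{equation}\label{eq:delta}
(\rho\psi\otimes\rho)y+\tau(\rho\otimes\rho)y=-(\mu t\otimes\beta+\beta\otimes\mu)\in J\otimes_\pi J.
\end{equation}
\end{lemma}

\begin{proof}
Throughout we use that $\beta$ commutes with $w$, $\ol w$ and $\mu$. Put $\sigma:=S-R\in L$. By Lemma~\ref{lem:Phi}, we have $\sigma=\sigma_A+\beta p$, where $\sigma_A\in A$ and $\rho(\sigma_A)=w\beta$. Since $\rho$ maps onto $J\supseteq J_G$, we can choose $b,u,v\in A$ with
\[
\rho(b)=\beta,\qquad\rho(u)=\ol\beta w,\qquad\rho(v)=\mu.
\]
Set $b_0:=\ol w\sigma_A-\mu b$, and note that $\rho(b_0)=\beta$. Define endomorphisms of $L$ by
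\[
\theta(x):=x+\lambda(x,\Phi)\sigma\qquad\text{and}\qquad\theta_0(x):=x+\rho(x)b_0.
\]
Their inverses are $x\mapsto x-\lambda(x,\Phi)t^{-1}\sigma$ and $x\mapsto x-\rho(x)t^{-1}b_0$. They cover the isometries of $\wh L$ that multiply the square one vector $\Phi$, respectively $D$, by $t$ and fix its orthogonal complement. So $\theta$ and $\theta_0$ are isometries. Moreover $\theta(R)=S$ and $\theta_0(R)=R$. Thus $\psi:=\theta_0\theta^{-1}$ is an isometry with $\psi(S)=R$.

Since $\lambda(x,\Phi)=\rho(x)\ol w+\lambda(x,p)$ and $\ol\mu=\mu$, we have
\begin{align*}
\theta(x)-\theta_0(x)&=\lambda(x,p)\sigma+\rho(x)\ol w\beta p+\rho(x)\mu b\\
&=\lambda(x,p)\sigma+\lambda(x,u)p+\lambda(x,v)b.
\end{align*}
In other words $\theta-\theta_0=f_{y_0}$, where $y_0:=p\otimes\sigma+u\otimes p+v\otimes b$. As $\theta$ is an isometry, it follows that
\[
\psi=\id-f_{y_0}\theta^{-1}=\id+f_y,\qquad\text{where}\quad y:=-(\theta\otimes\id)y_0.
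\]

It remains to prove~\eqref{eq:delta}. From $\rho(p)=\rho\theta_0(p)=0$ and $\rho\theta_0(v)=\mu+\mu\beta=\mu t$, we obtain
\[
(\rho\psi\otimes\rho)y=-(\rho\theta_0\otimes\rho)y_0=-\mu t\otimes\beta.
\]
Next, $\rho\theta(p)=(1-w\ol w)w\beta$ and $\rho\theta(v)=\mu+\mu(1+\mu)\beta$. Using $x\otimes w\beta=\ol wx\otimes\beta$ and $\ol w(1-w\ol w)w=-\mu(1+\mu)$, we get
\[
(\rho\theta\otimes\rho)y_0=(1-w\ol w)w\beta\otimes w\beta+\big(\mu+\mu(1+\mu)\beta\big)\otimes\beta=\mu\otimes\beta.
\]
Hence $\tau(\rho\otimes\rho)y=-\beta\otimes\mu$, as required.
\end{proof}

Use Lemma~\ref{lem:Surgery} to regard $\pi_2(M_n)$ as a summand of $L$, and let $\pr\colon L\to A$ be the projection.

\begin{proposition}\label{prop:TwoType}
The restriction of $\pr\circ\psi$ to $\pi_2(M_n)$ is an isometry onto $\pi_2(M)$ that takes $k_{M_n}$ to $k_M$.
\end{proposition}

\begin{proof}
The restriction is the isometry $S^\perp/\Lambda S\to R^\perp/\Lambda R$ induced by $\psi$. Each summand of $f_y$ factors through a map $\lambda(-,x_i)\colon L\to\Lambda$, so $\psi_*k_N=k_N$ by Lemma~\ref{lem:k}. By Lemma~\ref{lem:Surgery}, the inclusion takes $k_{M_n}$ to $k_N$, and $\pr$ takes $k_N$ to $k_M$.
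\end{proof}

\section{A secondary invariant}\label{sec:Secondary}

To distinguish the $M_n$, we compare their fundamental classes in a common target. This is a chain level version of the approach to homotopy classification in~\cite{HK,BB}, where the target is the second Postnikov stage. Section~\ref{sub:Markings} sets up the comparison, Section~\ref{sub:Functionals} extracts $\Z/2$-valued invariants from it, and Section~\ref{sub:Conclusion} evaluates them.

\subsection{Markings}\label{sub:Markings}

For a connected CW complex $X$ with fundamental group $\pi$, let $C(X)$ be the chain complex of its universal cover. We work in the derived category of $\Lambda$, and represent objects by complexes of free modules.

Add free generators in degrees at least $3$ to $C(M)$, so as to kill $\ker\rho$ and all homology above degree $2$. The resulting complex $P$ has $H_0(P)=\Z$, $H_2(P)=J$, and no other homology. So there is an exact triangle
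\begin{equation}\label{eq:Triangle}
J[2]\xrightarrow{\ i\ }P\longrightarrow\Z.
\end{equation}

\begin{definition}
A \emph{marking} of $X$ is a morphism $c\colon C(X)\to P$ that induces the identity on $H_0=\Z$. We write $c_*\colon\pi_2(X)\to J$ for the map it induces on $H_2$. When $X$ is a closed 4-manifold, we set
\[
\varphi(X,c):=(c\otimes c)\Delta[X]\in H_4(P\otimes_\pi P),
\]
where $\Delta$ is an equivariant diagonal approximation. In this case we call $c$ \emph{admissible} if $c_*$ is onto and $\lambda_X(x,x')=c_*(x)\ol{c_*(x')}$ for all $x,x'\in\pi_2(X)$.
\end{definition}

By~\eqref{eq:rho}, the inclusion $c_M\colon C(M)\to P$ is an admissible marking. The class $\varphi$ is unchanged when a marking is pulled back along a degree one map inducing the identity on $\pi$. It also agrees on the two ends of a marked oriented cobordism.

Let $J_K:=(2,\beta)\subseteq\Z K$. Then $J=\Lambda\otimes_{\Z K}J_K$ and $K\cong\Z$, so Shapiro's lemma gives
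\begin{equation}\label{eq:Shapiro}
H_r(\pi;J)=0\qquad\text{for }r\geq2.
\end{equation}

\begin{lemma}\label{lem:iota}
The map $\iota\colon J\otimes_\pi J\to H_4(P\otimes_\pi P)$ induced by $i\otimes i$ is injective.
\end{lemma}

\begin{proof}
As $J$ is free abelian, $P\otimes_\Z P$ has homology $\Z$, $J\oplus J$ and $J\otimes_\Z J$ in degrees $0$, $2$ and $4$, and no other homology. The map $\iota$ is an edge map of the spectral sequence
\[
H_r(\pi;H_s(P\otimes_\Z P))\Rightarrow H_{r+s}(P\otimes_\pi P).
\]
The only differentials that could hit $J\otimes_\pi J$ start from subquotients of $H_3(\pi;J\oplus J)$ and $H_5(\pi;\Z)$. These groups vanish, by~\eqref{eq:Shapiro} and Proposition~\ref{prop:Cap}(2).
\end{proof}

\begin{lemma}\label{lem:Variation}
Let $c$ be a marking of a closed $4$-manifold $X$. For each $\eta=\sum_r x_r\otimes z_r\in\pi_2(X)\otimes_\pi J$, there is a marking $c'$ of $X$ such that
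\begin{align*}
c'_*(x)&=c_*(x)+\sum_r\lambda_X(x,x_r)z_r,\\
\varphi(X,c')-\varphi(X,c)&=\iota\big((c'_*\otimes\id)\eta+\tau(c_*\otimes\id)\eta\big).
\end{align*}
Every marking of $X$ arises from $c$ in this way.
\end{lemma}

\begin{proof}
By~\eqref{eq:Triangle}, the markings of $X$ are exactly the morphisms $c'=c+i\xi$, where $\xi\colon C(X)\to J[2]$ is a class in $H^2(X;J)$. The exact sequence
\[
\pi_2(X)\otimes_\pi J\to H_2(X;J)\to H_2(\pi;J)
\]
and~\eqref{eq:Shapiro} show that every $\xi$ is Poincar\'e dual to the image of some $\eta$.

Given $\eta$, let $\xi$ be dual to its image. Then $\xi$ evaluates on $\pi_2(X)$ as $\sum_r\lambda_X(-,x_r)z_r$, which is the first formula. For the second, write
\[
c'\otimes c'-c\otimes c=c'\otimes i\xi+i\xi\otimes c.
\]
The class $(\id\otimes\xi)\Delta[X]$ is the cap product of $\xi$ with $[X]$, that is, the image of $\eta$. So the first term contributes $\iota(c'_*\otimes\id)\eta$. Since $\Delta$ is cocommutative up to chain homotopy, the second term contributes $\iota\tau(c_*\otimes\id)\eta$. No signs arise, as $\eta$ has bidegree $(2,2)$.
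\end{proof}

\subsection{Functionals from square roots of $t$}\label{sub:Functionals}

An element $x\in J_K$ is a Laurent polynomial in $t$ for which $x(1)$ is even. Define homomorphisms $\chi_0,\chi_1\colon J_K\to\Z/2$ by
\[
\chi_0(x):=\tfrac12x(1)\qquad\text{and}\qquad\chi_1(x):=\tfrac{dx}{dt}(1).
\]
Both are invariant under multiplication by $\pm t^{\pm1}$. Note that $\chi_0(\beta)=0$ and $\chi_1(\beta)=1$.

\begin{construction}
As an abelian group, $J=\bigoplus_{\gamma K\in\pi/K}\gamma J_K$. For $j\in\Z$, define $\omega_j\colon J\otimes_\pi J\to\Z/2$ by
\[
\omega_j(\gamma x\otimes\gamma'z):=\begin{cases}\chi_0(x)\chi_1(z)&\text{if }\gamma^{-1}\gamma'\in g_jK,\\0&\text{otherwise,}\end{cases}
\]
where $\gamma,\gamma'\in\pi$ and $x,z\in J_K$. This is independent of the coset representatives, because $Kg_jK=g_jK$ and the $\chi_r$ are $K$-invariant. It is visibly invariant under the diagonal action of $\pi$.
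\end{construction}

Let $\kappa\colon J\otimes_\pi J\to\Lambda$ be the map $x\otimes z\mapsto\ol xz$.

\begin{lemma}\label{lem:omega}
If $\eta\in J\otimes_\pi J$ satisfies $\kappa(\eta)\in\Z K$, then $\omega_j(\eta+\tau\eta)=0$ for all $j$.
\end{lemma}

\begin{proof}
For arbitrary $\eta$, write the part of $\kappa(\eta)$ supported on $g_jK$ as $g_jf$, with $f\in\Z K$. We claim that $\frac{df}{dt}(1)$ is even and that
\[
\omega_j(\eta+\tau\eta)\equiv\tfrac12\tfrac{df}{dt}(1)\pmod 2.
\]
The lemma follows, since its hypothesis gives $f=0$.

By additivity, we may assume that $\eta=\gamma x\otimes\gamma'z$ with $x,z\in J_K$. Since $g_j^2=t$, the double coset $Kg_jK=g_jK$ is closed under inversion. So both sides vanish unless $\gamma^{-1}\gamma'=g_jt^r$ for some $r$. In that case $f=t^r\ol xz$, and
\[
\tfrac{df}{dt}(1)=r\,x(1)z(1)-\tfrac{dx}{dt}(1)z(1)+x(1)\tfrac{dz}{dt}(1).
\]
Half of this is congruent modulo $2$ to $\chi_1(x)\chi_0(z)+\chi_0(x)\chi_1(z)$, which equals $\omega_j(\tau\eta)+\omega_j(\eta)$.
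\end{proof}

The next proposition is where we use that the form $x\ol y$ has very few isometries.

\begin{proposition}\label{prop:Invariance}
If $c$ and $c'$ are admissible markings of a closed $4$-manifold $X$, then $\varphi(X,c')-\varphi(X,c)=\iota(\delta)$ for an element $\delta$ with $\omega_j(\delta)=0$ for all $j$.
\end{proposition}

\begin{proof}
Choose $\eta$ as in Lemma~\ref{lem:Variation}, and put $\eta_0:=(c_*\otimes\id)\eta\in J\otimes_\pi J$ and $u:=1+\kappa(\eta_0)$. Since $c$ is admissible, the first formula in that lemma reads
\[
c'_*(x)=c_*(x)u.
\]
Take $x$ with $c_*(x)=2$. Since $c'$ is admissible too, we get $4u\ol u=\lambda_X(x,x)=4$, and so $u\in\pm\pi$ by Lemma~\ref{lem:Unit}. Moreover $u-1$ lies in $J$, which is the kernel of $\Lambda\to\F_2[\pi/K]$. Therefore $u\in\pm K$.

The second formula in Lemma~\ref{lem:Variation} gives $\delta=\eta_1+\tau\eta_0$, where $\eta_1$ is obtained from $\eta_0$ by multiplying the first factor on the right by $u$. The invariance of $\chi_0$ implies $\omega_j(\eta_1)=\omega_j(\eta_0)$. As $\kappa(\eta_0)=u-1\in\Z K$, Lemma~\ref{lem:omega} shows that $\omega_j(\delta)=\omega_j(\eta_0+\tau\eta_0)=0$.
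\end{proof}

\subsection{Distinguishing the $M_n$}\label{sub:Conclusion}

\begin{proposition}\label{prop:Computation}
For each $n\geq1$, there is an admissible marking $c_n$ of $M_n$ such that $\varphi(M_n,c_n)=\varphi(M,c_M)+\iota(\delta_n)$, where
\[
\omega_j(\delta_n)\neq0\quad\Longleftrightarrow\quad|j|\in\{n,2n\}.
\]
\end{proposition}

\begin{proof}
Pulling back $c_M$ along the collapse map $N\to M$ gives a marking $c$ of $N$, with $c_*=\rho$ and $\varphi(N,c)=\varphi(M,c_M)$. Apply Lemma~\ref{lem:Variation} to $\eta:=(\id\otimes\rho)y$, where $y$ is as in Lemma~\ref{lem:psi}. We obtain a marking $c'$ of $N$ with $c'_*=\rho\psi$. By~\eqref{eq:delta},
\[
\varphi(N,c')=\varphi(M,c_M)+\iota(\delta_n),\qquad\text{where}\quad\delta_n:=-(\mu t\otimes\beta+\beta\otimes\mu).
\]

Now $c'_*(S)=\rho(R)=0$. Hence $c'$ extends over the trace of the surgery on $S$, which is homotopy equivalent to $N\cup_SD^3$. Let $c_n$ be the restriction of such an extension to the other end $M_n$. Then $\varphi(M_n,c_n)=\varphi(N,c')$. The map $(c_n)_*$ is the restriction of $\rho\psi=\rho\circ\pr\circ\psi$ to $\pi_2(M_n)$, so $c_n$ is admissible by Proposition~\ref{prop:TwoType} and~\eqref{eq:rho}.

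Finally, $\omega_j(\beta\otimes\mu)=0$ because $\chi_0(\beta)=0$. Since $\chi_1(\beta)=1$, the value $\omega_j(\mu t\otimes\beta)$ is half the sum of the coefficients of $\mu$ over $g_j^{-1}K=g_jK$, taken modulo $2$. Lemma~\ref{lem:mu} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Main}]
By Lemma~\ref{lem:Stable} and Proposition~\ref{prop:TwoType}, every $M_n$ has the same stabilisation and the same quadratic 2-type as $M$, compatibly with the orientations and the identifications of the fundamental groups. The collapse maps from the common stabilisation show that the classes in $H_4(\pi;\Z)$ agree.

Suppose that $f\colon M_n\to M_{n'}$ is a polarised homotopy equivalence. For both manifolds, the coefficient of the identity in $\lambda(x,x)$ is always nonnegative and is sometimes positive. So $f$ preserves orientations. The pullback of $c_{n'}$ along $f$ is then an admissible marking of $M_n$, with class $\varphi(M,c_M)+\iota(\delta_{n'})$. Comparing it with $c_n$, Proposition~\ref{prop:Invariance} and Lemma~\ref{lem:iota} give $\omega_j(\delta_n)=\omega_j(\delta_{n'})$ for all $j$. By Proposition~\ref{prop:Computation}, we have $\{n,2n\}=\{n',2n'\}$, and therefore $n=n'$.
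\end{proof}

\end{document}
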